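\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}^{\bullet}}
\newcommand{\LL}{\mathfrak{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The smallness problem by linear algebra]{The smallness problem for graded quiver varieties: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez determined which standard modules attached to Kirillov-Reshetikhin modules of simply-laced quantum affine algebras are small in the sense of Nakajima. We prove his theorem directly from the definition, by linear algebra. When his condition holds, each of the relevant fibers in a graded quiver variety has at most one point. When it fails, one explicit fiber contains a curve, in a variety of dimension two. The argument is the same in all types and uses no information about simple modules. The version for general simply-laced quantum affinizations follows from it and from Nakajima's character formula.

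\medskip

\noindent {\bf 2020 Mathematics Subject Classification:} Primary 17B37, Secondary 16G20, 14L30.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A resolution is small, in the terminology of Borho and MacPherson \cite{bm}, when its fibers over each non-dense stratum have dimension strictly less than half the codimension of that stratum. The cohomology of the fibers then computes the local intersection cohomology of the base. For Nakajima's graded quiver varieties, these two cohomologies describe the standard modules of a quantum affine algebra and their decomposition into simple modules \cite{N1, N2}. This led Nakajima to the notion of a small standard module \cite[Section 10]{N2}.

Let $\Glie$ be a simple Lie algebra of type $ADE$, let $I$ be the set of nodes of its Dynkin diagram, and let $q\in\CC^*$ be of infinite order. The standard modules $M(m)$ and the simple modules $L(m)$ of the quantum loop algebra $\U_q(\Lo\Glie)$ are indexed by the dominant monomials $m$ in variables $Y_{j,b}$ ($j\in I$, $b\in\CC^*$). The Kirillov-Reshetikhin modules are the simple modules indexed by
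$$X_{k,a}^{(i)}=Y_{i,aq^{1-k}}Y_{i,aq^{3-k}}\cdots Y_{i,aq^{k-1}}.$$
The question whether $M(X_{k,a}^{(i)})$ is small comes from \cite[Conjecture 10.4]{N2}, and Hernandez answered it in \cite{H}. The answer depends on the position of $i$ in the diagram.

\begin{defi}\label{nodes}
Call a node extremal if it has at most one neighbor, and special if it has at least three. Let $d_i$ be the least number of nodes, both ends included, on a path from $i$ to a special node. If there is no special node, put $d_i=+\infty$.
\end{defi}

Thus $d_i=2$ for the three extremal nodes of $D_4$, and the node of $A_1$ counts as extremal.

\begin{thm}[{\cite[Theorem 1.2]{H}}]\label{main}
For $i\in I$, $k\geq 1$ and $a\in\CC^*$, the following are equivalent:
\begin{enumerate}
\item[(a)] the standard module $M(X_{k,a}^{(i)})$ is small;
\item[(b)] either $k\leq 2$, or $i$ is extremal and $k\leq d_i+1$.
\end{enumerate}
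\end{thm}

The purpose of this paper is to give a short and elementary proof of this theorem.

The proof in \cite{H} goes through representation theory. Nakajima's character formula, which rests on the decomposition theorem, is first used to show that $M(X)$ is small exactly when, for all dominant $m\leq X$, the $q$-character of $L(m)$ has a single dominant monomial. In type $A$ with $i$ extremal, the monomials $m$ are then classified. The property of $L(m)$ is finally obtained by a simultaneous induction on three statements, which requires an elimination theorem for monomials and a study of thin modules. These $L(m)$ belong to the class of snake modules, introduced later by Mukhin and Young. So today the induction may be replaced by their path formula \cite{MY}; see also Naoi's recent approach to snake modules through preprojective algebras \cite{Naoi}. Such a proof depends on the theory of snake modules, and it keeps the other steps.

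We use none of these steps, and look instead at the projective varieties whose Betti numbers define smallness. Under condition (b), their points are quiver representations supported on a path which starts at $i$. On a path, the moment map equation says that two operators commute. Stability then embeds each graded piece of the representation in a fixed vector space, and the key observation (Lemma \ref{count}) is that this space has dimension at most $1$. So there is at most one representation. When (b) fails, we write down a family of representations parametrized by $\mathbb{P}^1$.

Some ingredients have appeared before. Lemma \ref{support}(2) is a weak form of the lemma in \cite[Section 6.1]{H}. The monomials in Proposition \ref{curve} are those of the counterexamples in \cite[Section 6.4]{H}, whose two families are treated here at once. The embedding in Proposition \ref{point} is an explicit type $A$ form of the embedding of a stable representation in an injective module over the preprojective algebra, which goes back to Lusztig \cite{L}; see Savage and Tingley \cite{ST}. For $\Glie=sl_2$ the fibers are products of Grassmannians (see for instance \cite[Section 3]{FKR}), and this makes that case immediate. Everything needed from these sources is proved below.

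The paper is organized as follows. Section \ref{geom} recalls Nakajima's definitions and restates smallness as an inequality on dimensions. Section \ref{prelim} contains two lemmas on dominant monomials. Theorem \ref{main} is proved in Section \ref{proof}, which ends with its representation theoretical form for arbitrary simply-laced quantum affinizations.

\section{Graded quiver varieties and small modules}\label{geom}

The definitions in this section are taken from \cite[Sections 2, 4 and 10]{N2}.

\subsection{Monomials}

We write $j\sim l$ when the nodes $j,l$ are adjacent. For a Laurent monomial $m$, let $u_{j,b}(m)$ be the exponent of $Y_{j,b}$ in $m$. The monomial is dominant if all its exponents are nonnegative. Put
$$A_{j,b}=Y_{j,bq^{-1}}Y_{j,bq}\prod_{l\sim j}Y_{l,b}^{-1}.$$
These monomials are multiplicatively independent. We write $m'\leq m$ if $m'=m\prod A_{j,b}^{-v_{j,b}}$ with integers $v_{j,b}\geq 0$, almost all zero. In that case
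\begin{equation}\label{uv}
u_{j,b}(m')=u_{j,b}(m)-v_{j,bq^{-1}}-v_{j,bq}+\sum_{l\sim j}v_{l,b}.
\end{equation}

\subsection{Graded quiver varieties}

Let $m$ be dominant and let $m'\leq m$ be as above. Take $(I\times\CC^*)$-graded vector spaces $V,W$ with
$$\dim V_{j,b}=v_{j,b},\qquad \dim W_{j,b}=u_{j,b}(m).$$
For adjacent nodes, choose signs $\varepsilon(j,l)=-\varepsilon(l,j)$. Consider the families $(B,\alpha,\beta)$ of linear maps
$$B_{l,j}:V_{j,b}\to V_{l,bq^{-1}}\ \ (l\sim j),\qquad \alpha:W_{j,b}\to V_{j,bq^{-1}},\qquad \beta:V_{j,b}\to W_{j,bq^{-1}}$$
such that, on each $V_{j,b}$,
\begin{equation}\label{mu}
\sum_{l\sim j}\varepsilon(j,l)B_{j,l}B_{l,j}+\alpha\beta=0.
\end{equation}
Reversing the signs on an edge amounts to replacing one $B_{l,j}$ by $-B_{l,j}$, so we may choose the signs as we like. A family is stable if $\operatorname{Ker}\beta$ contains no nonzero $B$-invariant graded subspace of $V$.

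The group $G_V=\prod GL(V_{j,b})$ acts by change of basis. The orbits of stable solutions of \eqref{mu} are the points of the smooth variety $\MM(V,W)$. This variety has a projective morphism $\pi$ to the affine quotient $\MM_0(V,W)$ of the set of all solutions. We put
\begin{equation}\label{dim}
\LL(m,m')=\pi^{-1}(0),\qquad D(m,m')=\sum_{j,b}v_{j,b}\bigl(u_{j,bq^{-1}}(m')+u_{j,bq}(m)\bigr).
\end{equation}
So $\LL(m,m')$ is a projective variety, possibly empty. The integer $D(m,m')$ is the one given by \cite[(2.1)]{N2}; it is the dimension of $\MM(V,W)$ when this variety is not empty.

It is well known that {\it the points of $\LL(m,m')$ are the stable orbits with $\alpha=0$}. Indeed, if $0$ lies in the closure of the orbit, all the invariants $\beta B\cdots B\alpha$ vanish. The $B$-invariant subspace generated by $\operatorname{Im}\alpha$ then lies in $\operatorname{Ker}\beta$, so $\alpha=0$ by stability. Conversely, suppose that $\alpha=0$. Let $z\in\CC^*$ act on $V_{j,bq^r}$ by $z^{-r-r_0}$, where $b$ runs over representatives of $\CC^*/q^{\ZZ}$ and $r_0$ is large. This multiplies all components of $B$ and $\beta$ by positive powers of $z$, so $0$ lies in the closure of the orbit.

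\subsection{Small modules}

By its definition, the $q,t$-character of $M(m)$ is $\sum_{m'\leq m}c_{m,m'}(t)\,m'$, where
$$c_{m,m'}(t)=\sum_{p\geq 0}\dim H_p(\LL(m,m'),\CC)\;t^{\,p-D(m,m')}.$$

\begin{defi}[{\cite[Definition 10.1]{N2}}]\label{small}
For a dominant monomial $X$, the module $M(X)$ is small if $c_{m,m'}(t)\in t^{-1}\ZZ[t^{-1}]$ whenever $m,m'$ are dominant and $m'<m\leq X$.
\end{defi}

This is also the definition used in \cite{H}. For its relation with the smallness of the morphisms $\pi$, see \cite[Remark 10.2]{N2}. The top nonzero homology group of a nonempty projective variety lies in degree twice its dimension. Hence, with the convention $\dim\emptyset=-\infty$, the module $M(X)$ is small if and only if
\begin{equation}\label{crit}
2\dim\LL(m,m')<D(m,m')\quad\text{for all dominant $m,m'$ with $m'<m\leq X$.}
\end{equation}

\section{Preliminary results on dominant monomials}\label{prelim}

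From now on we fix $i,k,a$ and put $X=X_{k,a}^{(i)}$. An integer $r$ in the second index stands for the parameter $aq^{1-k+r}$, so that
$$X=Y_{i,0}Y_{i,2}\cdots Y_{i,2k-2}.$$

\subsection{Supports}

\begin{lem}\label{support}
Let $m'<m$ be dominant monomials, with $m'=m\prod A_{j,b}^{-v_{j,b}}$.
\begin{enumerate}
\item We have $D(m,m')>0$.
\item If $m=X$ and $v_{j,b}>0$, then $b\in aq^{\ZZ}$ and $j$ is at distance at most $k-2$ from $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_{j,b}>0$ and fix a sign $\pm$. Since $u_{j,bq^{\pm1}}(m')\geq 0$, formula \eqref{uv} shows that $u_{j,bq^{\pm1}}(m)>0$, or that $v_{l,bq^{\pm1}}>0$ for some $l\sim j$. If the first alternative fails, repeat the argument from $(l,bq^{\pm1})$. The process stops, because $v$ has finite support and $q$ has infinite order. It gives a walk of some length $p_\pm\geq 0$ from $j$ to a node $l_\pm$ such that
$$v_{l_\pm,\,bq^{\pm p_\pm}}>0\qquad\text{and}\qquad u_{l_\pm,\,bq^{\pm(p_\pm+1)}}(m)>0.$$
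All terms of the sum in \eqref{dim} are nonnegative, and the term of index $(l_+,bq^{p_+})$ is positive. This proves (1).

If $m=X$, then $l_+=l_-=i$, and $b$ corresponds to an integer $r$ with $r-p_--1\geq 0$ and $r+p_++1\leq 2k-2$. So $p_++p_-\leq 2k-4$, and one of the two walks has length at most $k-2$.
\end{proof}

\subsection{The path issued from $i$}\label{arm}

Give the node $i$ the label $1$. If the labels $1,\dots,j$ have been given and the node $j$ has exactly one unlabeled neighbor, label that neighbor $j+1$. Let $d$ be the last label, let $J=\{1,\dots,d\}$, and let $K$ be the set of neighbors of $d$ outside $J$. By construction $J$ is a path, and it is attached to the rest of the diagram only at $d$. Moreover either $K=\emptyset$ and $J=I$, or $|K|\geq 2$.

Fix $(j,r)\in J\times\ZZ$. For integers $p,s$ put
$$[p,s]=(j+p-s,\ r-1-p-s)\in\ZZ^2.$$
This point determines $p$ and $s$. We consider the subset
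$$R_{j,r}=\bigl\{[p,s]\ \big|\ p\geq 0,\ \ 0\leq s<j,\ \ j+p-s\leq d\bigr\}$$
of $J\times\ZZ$.

\begin{lem}\label{count}
If $Xm^{-1}$ is a product of monomials $A_{l,h}$ with $(l,h)\in J\times\ZZ$, then
$$\sum_{(l,h)\in R_{j,r}}u_{l,h}(m)\leq 1.$$
\end{lem}

\begin{proof}
Write $R=R_{j,r}$ and let $N(m)$ be the sum in question. The only point of $R$ with first coordinate $1$ is $[0,j-1]$, so $N(X)\leq 1$. As $N$ turns products into sums, it suffices to show that, for $(l,h)\in J\times\ZZ$, the number
$$N(A_{l,h})=\bigl|R\cap\{(l,h-1),(l,h+1)\}\bigr|-\bigl|R\cap\{(l-1,h),(l+1,h)\}\bigr|$$
is nonnegative. The following rules define an injection of the second set into the first.
\begin{itemize}
\item If $(l-1,h)=[p,s]\in R$, send it to $(l,h-1)=[p+1,s]\in R$.
\item If $(l+1,h)=[p,s]\in R$ with $p>0$, send it to $(l,h+1)=[p-1,s]\in R$.
\item If $(l+1,h)=[0,s]\in R$, send it to $(l,h-1)=[0,s+1]$, which lies in $R$ because $s+1=j-l<j$. The first rule is not used in this case, since $(l-1,h)=[-1,s+1]\notin R$.\qedhere
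\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We keep the notation $J$, $d$, $K$ of Section \ref{arm}.

\subsection{The small case}

\begin{prop}\label{point}
Suppose that $K=\emptyset$ or $k\leq d+1$. If $m,m'$ are dominant and $m'<m\leq X$, then $\LL(m,m')$ has at most one point.
\end{prop}

\begin{proof}
A node outside $J$ is at distance at least $d$ from $i$. So by Lemma \ref{support}(2), applied to $m'<X$, only factors $A_{j,r}$ with $(j,r)\in J\times\ZZ$ occur in $X/m'$. The same is then true of $X/m$ and of $m/m'$. Hence $V$ is supported on $J\times\ZZ$, and by Lemma \ref{count} the spaces
$$T_{j,r}=\bigoplus_{(l,h)\in R_{j,r}}W_{l,h}$$
have dimension at most $1$.

Choose $\varepsilon(j,j+1)=1$ for $1\leq j<d$. Let $(B,0,\beta)$ be a stable solution of \eqref{mu}, and consider the endomorphisms $e=\sum_{j<d}B_{j+1,j}$ and $f=\sum_{j<d}B_{j,j+1}$ of $V$. Equation \eqref{mu} says that
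$$ef=fe.$$
So for $x\in V_{j,r}$, the vectors $e^pf^sx$ with $p,s\geq 0$ span a $B$-invariant graded subspace. By stability,
\begin{equation}\label{sep}
\beta e^pf^sx=0\text{ for all }p,s\geq 0\quad\Longrightarrow\quad x=0.
\end{equation}
The vector $\beta e^pf^sx$ is zero if $s\geq j$ or $j+p-s>d$. Otherwise $[p,s]\in R_{j,r}$, and the vector lies in $W_{[p,s]}$. These vectors are therefore the components of an injective linear map
$$\Phi:V_{j,r}\longrightarrow T_{j,r}.$$
Since $\dim T_{j,r}\leq 1$, the map $\Phi$ is bijective whenever $V_{j,r}\neq 0$.

Now let $(B',0,\beta')$ be a second stable solution, with associated maps $e',f',\Phi'$. Define $g\in G_V$ by $g=\Phi'^{-1}\Phi$ on each nonzero $V_{j,r}$. Then
$$\beta' e'^pf'^sg=\beta e^pf^s\qquad\text{for all }p,s\geq 0.$$
In particular $\beta'g=\beta$. Moreover
$$\beta'e'^pf'^s(ge-e'g)=\beta e^{p+1}f^s-\beta'e'^{p+1}f'^sg=0,$$
so $ge=e'g$ by \eqref{sep} for the second solution. In the same way $gf=f'g$. The two solutions thus lie in one orbit.
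\end{proof}

\subsection{The non-small case}

\begin{prop}\label{curve}
Suppose that $|K|\geq 2$ and $k\geq d+2$. Then there are dominant monomials $m'<m\leq X$ with $D(m,m')=2$ and $\dim\LL(m,m')\geq 1$.
\end{prop}

\begin{proof}
Take distinct nodes $\sigma,\tau\in K$. Let $S\subset I\times\ZZ$ consist of the points $(j,2d+2-j)$ for $1\leq j\leq d$, the two points $(\sigma,d+1)$ and $(\tau,d+1)$, and the points $(j,j)$ for $2\leq j\leq d$. In the following picture of $S$, an arrow joins $(j,r)$ to $(l,r-1)$ when $l\sim j$. The right-hand part is absent if $d=1$.
$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccc}
&\nearrow&(\sigma,d+1)&\searrow&\\
(1,2d+1)\to\cdots\to(d,d+2)&&&&(d,d)\to\cdots\to(2,2)\\
&\searrow&(\tau,d+1)&\nearrow&
\end{array}
$$
Put
$$m=XA_{1,1}^{-1}=Y_{1,4}Y_{1,6}\cdots Y_{1,2k-2}\prod_{l\sim 1}Y_{l,1},\qquad m'=m\prod_{(j,r)\in S}A_{j,r}^{-1}.$$
Products along the path $J$ telescope:
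$$\prod_{j=1}^dA_{j,j}=Y_{1,0}Y_{d,d+1}\prod_{l\in K}Y_{l,d}^{-1},\qquad
\prod_{j=1}^dA_{j,2d+2-j}=Y_{1,2d+2}Y_{d,d+1}\prod_{l\in K}Y_{l,d+2}^{-1}.$$
Multiply these two products together and by $A_{\sigma,d+1}A_{\tau,d+1}$. The variables $Y_{d,d+1}$, $Y_{\sigma,d}$, $Y_{\tau,d}$, $Y_{\sigma,d+2}$, $Y_{\tau,d+2}$ cancel, and we obtain
$$m'=X\,Y_{1,0}^{-1}\,Y_{1,2d+2}^{-1}\,n.$$
Here $n$ is a product of variables $Y_{l,d}$, $Y_{l,d+2}$ with $l\in K\setminus\{\sigma,\tau\}$ and of variables $Y_{l,d+1}$ with $l\notin J$. As $2d+2\leq 2k-2$, the monomial $m'$ is dominant. The formulas for $m$ and $m'$ also show that $(1,2d+1)$ is the only point of $S$ which contributes to the sum in \eqref{dim}. Hence
$$D(m,m')=u_{1,2d}(m')+u_{1,2d+2}(m)=2.$$

We now construct points of $\LL(m,m')$. The support of $V$ is $S$. All nonzero graded pieces of $V$ and $W$ are lines, and we identify them with $\CC$. Choose signs with $\varepsilon(d,\sigma)=-\varepsilon(d,\tau)$, and put $\alpha=0$. On the lines $V_{j,r}$ with $r\leq 2d$, let each component of $B$ and $\beta$ be the identity of $\CC$ whenever its target is nonzero. The only remaining line is $V_{1,2d+1}$. On it, $(\beta,B)$ is given by a vector $\xi$ of the space
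$$E=W_{1,2d}\oplus\bigoplus_{l\sim 1}V_{l,2d}=
\begin{cases}
V_{\sigma,2}\oplus V_{\tau,2}&\text{if }d=1,\\
W_{1,2d}\oplus V_{2,2d}&\text{if }d\geq 2.
\end{cases}$$
In both cases $\dim E=2$. We take for $\xi$ any nonzero vector.

Equation \eqref{mu} on $V_{j,r}$ takes its values in $V_{j,r-2}$. Both spaces are nonzero only if $d\geq 2$ and $(j,r)=(d,d+2)$. There the equation reads $\varepsilon(d,\sigma)+\varepsilon(d,\tau)=0$, which holds.

Next, $(\beta,B)$ is injective on each line $V_{j,r}$. For $r=2d+1$ this holds because $\xi\neq 0$. For $2<r\leq 2d$, an arrow of the picture starts at $(j,r)$. For $r=2$ we have $j\sim 1$, so $W_{j,1}\neq 0$. It follows that the solution is stable: in a nonzero invariant graded subspace of $\operatorname{Ker}\beta$, a homogeneous vector with $r$ minimal would be killed by both $B$ and $\beta$.

Finally, suppose that $g\in G_V$ carries the solution given by $\xi$ to the one given by $\xi'$. The two solutions agree for $r\leq 2d$. By the injectivity just proved and induction on $r$, the element $g$ is the identity on $V_{j,r}$ for $r\leq 2d$. So $\xi'$ is a multiple of $\xi$. Distinct lines of $E$ thus give distinct points of $\LL(m,m')$, and this variety is infinite.
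\end{proof}

\subsection{End of the proof}

If $K=\emptyset$ or $k\leq d+1$, then \eqref{crit} holds by Proposition \ref{point} and Lemma \ref{support}(1). Otherwise \eqref{crit} fails by Proposition \ref{curve}. So
$$M(X)\text{ is small}\quad\Longleftrightarrow\quad K=\emptyset\ \text{ or }\ k\leq d+1.$$
If $i$ is not extremal, then $d=1$ and $K\neq\emptyset$, so the condition is $k\leq 2$. If $i$ is extremal and $K\neq\emptyset$, then $d$ is the special node nearest to $i$. In this case $d=d_i\geq 2$, and the condition is $k\leq d_i+1$. If $K=\emptyset$, the diagram is a path with end $i$, so $d_i=+\infty$ and there is no condition. In each case we find condition (b) of Theorem \ref{main}.\qed

\subsection{Simple modules and general simply-laced quantum affinizations}

The argument above never used that the diagram is of finite type. So \eqref{crit} is equivalent to (b) for every finite connected graph without loops or multiple edges. Let $\Glie$ now be the Kac-Moody algebra of such a graph, and let $L(m)$ denote the simple integrable module of its quantum affinization with highest monomial $m$.

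The module $L(m)$ is called special if $m$ is the only dominant monomial of its $q$-character $\chi_q(L(m))$. In this generality, \cite[Section 6.5]{H} defines smallness by asking that $L(m)$ be special for all dominant $m\leq X$. To recover the theorem in that form we use Nakajima's character formula, which has played no role so far. See \cite[Section 14]{N1} and \cite[Section 8]{N2}, and \cite[Sections 1.2 and 3]{N3} for the setting of symmetric Kac-Moody algebras.

\begin{thm}[Nakajima]\label{kl}
All monomials of $\chi_q(L(m))$ are $\leq m$. There are Laurent polynomials $Z_{m,m'}(t)$ and $P_{m,m'}(t)$, indexed by the pairs of dominant monomials $m'\leq m$ and equal to $1$ when $m'=m$, such that:
\begin{enumerate}
\item[(i)] $c_{m,m'}=\sum_n Z_{m,n}P_{n,m'}$, where $n$ runs over the dominant monomials with $m'\leq n\leq m$;
\item[(ii)] $Z_{m,m'}\in t^{-1}\ZZ[t^{-1}]$ if $m'<m$;
\item[(iii)] $P_{m,m'}$ has nonnegative coefficients, $P_{m,m'}(t)=P_{m,m'}(t^{-1})$, and $P_{m,m'}(1)$ is the multiplicity of $m'$ in $\chi_q(L(m))$.
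\end{enumerate}
\end{thm}

Here the $P$ are the graded multiplicities of the intersection cohomology complexes in the direct image under $\pi$ of the shifted constant sheaf, and the $Z$ record the stalks of these complexes at $0$.

\begin{cor}
For any simply-laced quantum affinization, the modules $L(m)$ with $m\leq X_{k,a}^{(i)}$ dominant are all special if and only if condition {\rm (b)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
We show that these modules are all special if and only if \eqref{crit} holds. In finite type, the ``if'' part is due to Nakajima \cite[Section 10]{N2} and the converse to Hernandez \cite[Section 4.3]{H}.

By (iii), the modules are all special if and only if $P_{m,m'}=0$ for all dominant $m'<m\leq X$. If so, (i) and (ii) give $c_{m,m'}=Z_{m,m'}\in t^{-1}\ZZ[t^{-1}]$, which is \eqref{crit}. Conversely, assume \eqref{crit}, and let us prove $P_{m,m'}=0$ by induction on the number of factors $A_{j,b}$ in $m/m'$. By the induction hypothesis, (i) reduces to $c_{m,m'}=Z_{m,m'}+P_{m,m'}$. So $P_{m,m'}$ lies in $t^{-1}\ZZ[t^{-1}]$. Being invariant under $t\mapsto t^{-1}$, it is zero.
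\end{proof}

\begin{thebibliography}{FKR}

\bibitem[BM]{bm} {\bf W. Borho and R. MacPherson}, {\it Partial resolutions of nilpotent varieties}, Ast\'erisque {\bf 101--102}, 23--74 (1983).

\bibitem[FKR]{FKR} {\bf X. Fang, D. Kus and M. Reineke}, {\it Two remarks on decomposition numbers of standard modules for quantum affine $\mathfrak{sl}_2$}, arXiv:2605.22571 (2026).

\bibitem[H]{H} {\bf D. Hernandez}, {\it Smallness problem for quantum affine algebras and quiver varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41}, no. 2, 271--306 (2008); arXiv:math/0607526.

\bibitem[L]{L} {\bf G. Lusztig}, {\it On quiver varieties}, Adv. Math. {\bf 136}, 141--182 (1998).

\bibitem[MY]{MY} {\bf E. Mukhin and C. A. S. Young}, {\it Path description of type $B$ $q$-characters}, Adv. Math. {\bf 231}, 1119--1150 (2012).

\bibitem[N1]{N1} {\bf H. Nakajima}, {\it Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. {\bf 14}, 145--238 (2001).

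\bibitem[N2]{N2} {\bf H. Nakajima}, {\it Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. {\bf 160}, 1057--1097 (2004).

\bibitem[N3]{N3} {\bf H. Nakajima}, {\it Quiver varieties and cluster algebras}, Kyoto J. Math. {\bf 51}, 71--126 (2011).

\bibitem[Nao]{Naoi} {\bf K. Naoi}, {\it Critical $K$-theory, snake modules, and minimal affinizations}, arXiv:2612.05138 (2026).

\bibitem[ST]{ST} {\bf A. Savage and P. Tingley}, {\it Quiver grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. {\bf 251}, no. 2, 393--429 (2011); correction, ibid. {\bf 275}, no. 2 (2015).

\end{thebibliography}

\end{document}
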